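\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathscr I}
\newcommand{\K}{\mathscr K}
\newcommand{\B}{\mathscr B}
\newcommand{\Ri}{\mathscr R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}

\title[Sharp bifurcation results]{Sharp bifurcation results for a fractional critical equation in $\R^n$ with an indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B32, 35B33, 35B45, 35J20}
\keywords{Bifurcation, critical exponent, fractional Laplacian, moving spheres, exact multiplicity.}

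\begin{document}

\begin{abstract}
We consider the equation
$$(-\Delta)^s u=\eps\,h\,u_+^q+u_+^p\quad\text{in }\R^n,$$
with $s\in(0,1)$, $p=\frac{n+2s}{n-2s}$ and $\eps>0$ small. For all $n>2s$, all $0<q<p$ and every nontrivial $h$ in the scale invariant Lebesgue space, a positive solution bifurcates from the Sobolev optimizers. Nothing is required of the sign or of the support of $h$. If $h$ changes sign and $q\ge\frac{2s}{n-2s}$, a second one does.

This threshold is optimal. For every smaller $q$ we exhibit sign changing weights in $C_c^\infty(\R^n)$ for which all the positive solutions of finite energy can be determined, and only one of them stays away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{problem}
(-\Delta)^s u=\eps\,h\,u_+^q+u_+^p\quad\text{in }\R^n,
\end{equation}
where, throughout, $s\in(0,1)$, $n>2s$, $p=\frac{n+2s}{n-2s}$, $0<q<p$ and $\eps>0$. We put
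$$a:=\frac{n-2s}2,\qquad \gamma:=a(q+1),\qquad r:=\frac{p+1}{p-q}=\frac n{n-\gamma},\qquad q_*:=\frac{2s}{n-2s}.$$
Observe that $0<\gamma<n$, and that $q\ge q_*$ if and only if $2\gamma\ge n$.

For $\eps=0$ the positive solutions are the bubbles
$$z_{\mu,\xi}(x)=\alpha_{n,s}\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^a,\qquad \theta=(\mu,\xi)\in\Theta:=(0,\infty)\times\R^n,$$
see \cite{Lieb,CLO,Li}. They form a manifold $Z$ in the Hilbert space $E:=\dot H^s(\R^n)\subset L^{p+1}(\R^n)$, whose scalar product is
$$\langle u,\varphi\rangle:=\frac{c_{n,s}}2\iint_{\R^{2n}}\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy .$$
The symbols $\|\cdot\|$ and $\dist$ refer to $E$, and $X^s:=E\cap L^\infty(\R^n)$.

We call a measurable weight $h$ \emph{admissible} if
\begin{equation}\label{adm}
E\text{ is compactly embedded in }L^{q+1}(\R^n,|h|\,dx).
\end{equation}
Every $h\in L^r(\R^n)$ is admissible: split it into a bounded function with compact support and a function with small $L^r$ norm, and use the theorems of Rellich and Sobolev. A \emph{solution} is a weak solution in $E$, and \emph{positive} means positive almost everywhere. A bubble $z$ is a \emph{bifurcation point} if it is the limit in $E$ of solutions corresponding to some sequence $\eps_k\to0$.

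Finer information will be available when
\begin{equation}\label{reg}
\int_{\R^n}|h|^m(1+|x|^2)^{m(n-\gamma)-n}\,dx<\infty\quad\text{for some $m\ge r$ with }m>\frac n{2s}.
\end{equation}
This condition implies $h\in L^r(\R^n)$, and it is equivalent to $h\in L^r(\R^n)$ if $q>1$. For any $q$, it holds for bounded weights with compact support.

Dipierro, Medina, Peral and Valdinoci \cite{DMPV} found a solution converging to a bubble when $n>4s$, $h$ is continuous and compactly supported, $h_+\not\equiv0$, and either $q>q_*$ or $h\ge0$. When $q>q_*$ and $h$ changes sign, they found a second one. Our first result shows that none of these restrictions is needed for existence.

\begin{theorem}\label{TH1}
Let $n>2s$, $0<q<p$, and let $h\not\equiv0$ be admissible; for instance, let $h\in L^r(\R^n)\setminus\{0\}$. Then there are $\eps_0>0$ and a compact set $\K\subset Z$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{problem} has a positive solution $u_\eps$, with
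$$\dist(u_\eps,Z)\le C\eps\qquad\text{and}\qquad\lim_{\eps\to0}\dist(u_\eps,\K)=0.$$
If \eqref{reg} holds, the solutions can be chosen so that, for some $z\in\K$ and some integer $N\ge1$, $u_\eps\to z$ in $X^s$ and
\begin{equation}\label{puiseux}
\frac{u_\eps}z=1+\sum_{j\ge1}\eps^{j/N}\phi_j,
\end{equation}
the series being convergent in $L^\infty(\R^n)$.
\end{theorem}

For $q<q_*$ the second solution is governed by the Riesz potential
$$\Ri h(\xi):=\int_{\R^n}\frac{h(x)}{|x-\xi|^{2\gamma}}\,dx,$$
which converges absolutely for almost every $\xi$.

\begin{theorem}\label{TH2}
Let $n>2s$ and let $h$ be admissible. Assume that
\begin{align*}
&\text{either $q_*\le q<p$ and $h$ changes sign,}\\
&\text{or $0<q<q_*$ and $\Ri h$ changes sign.}
\end{align*}
Then there are two families of positive solutions with all the properties listed in Theorem~\ref{TH1}, and the corresponding compact sets are disjoint.
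\end{theorem}

It is natural to ask whether a change of sign of $h$ is enough for every $q$. The answer is negative for each $q<q_*$, even if one allows solutions that concentrate or have large energy.

\begin{theorem}\label{TH3}
Let $n>2s$ and $0<q<q_*$. There is $R=R(n,s,q)$ with the following property. Let
\begin{equation}\label{example}
h(x)=\chi(x)\Big(\frac2{1+|x|^2}\Big)^{n-\gamma},\qquad \chi\in C^1_c(\R^n),\quad|\chi|\le1,\quad\chi=1\text{ in }B_R .
\end{equation}
Then, for all small $\eps>0$, problem \eqref{problem} has exactly one positive solution if $q\ge1$, and exactly two if $q<1$. As $\eps\to0$, one solution converges in $X^s$ to a bubble, and the other one, when present, converges in $X^s$ to zero.
\end{theorem}

The function $\chi$ may of course be smooth and change sign. The number of branches in Theorem~\ref{TH2} cannot be increased either.

\begin{prop}\label{two}
For $n>2s$, $0<q<p$ and $h(x)=(|x|^2-1)(1+|x|^2)^{\gamma-n-1}$ there are exactly two bifurcation points, and a single branch issues from each of them.
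\end{prop}

Thus the least number of bifurcation points, over all sign changing admissible weights, is one if $q<q_*$ and two if $q\ge q_*$. On the optimality of \eqref{adm}, see Remark~\ref{noncompact}. We leave one point open. If $q\le1$ and \eqref{reg} fails, we obtain convergence to a single bubble only along subsequences, and we do not know whether the whole family can always be chosen convergent.

\medskip
Let us describe the proofs. Solutions are the critical points of $f_\eps=f_0-\eps G$, where
$$f_0(u):=\frac12\|u\|^2-\frac1{p+1}\int_{\R^n}u_+^{p+1},\qquad G(u):=\frac1{q+1}\int_{\R^n}h\,u_+^{q+1}.$$
As in \cite{AGP,AM,DMPV}, the leading role is played by
$$\Gamma(\mu,\xi):=G(z_{\mu,\xi}),$$
which we also regard as a function on $Z$. When $q<1$, the functional $G$ is only $C^1$. The remedy of \cite{DMPV} is to keep the functions bounded away from zero on the support of $h$, and it is not available for general weights. We therefore replace the Lyapunov--Schmidt reduction by a local linking argument, which shows that both the maxima and the minima of $\Gamma$ persist. Sign conditions are avoided because the map $h\mapsto\Gamma$ is injective. Theorem~\ref{TH3} rests on a Harnack inequality for all positive solutions, uniform in $\eps$. We prove it by moving spheres, although $h$ has no sign and no monotonicity.

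\medskip
For $s=1$ the problem was studied by Ambrosetti, Garc\'ia Azorero and Peral \cite{AGP}; see also \cite{AM}. In the fractional case, apart from \cite{DMPV}, the closest works are variational. They deal with weights in $L^1\cap L^\infty$ that have a positive lower bound on some ball. For $q<1$, a local minimum and a second solution are obtained in \cite{DMV}; see \cite{DPV} for a correction concerning the range of $s$. For $q\ge1$, Bucur and Medina \cite{BM} find one solution if $n>\frac{2s(q+3)}{q+1}$, assuming also $h\ge0$ when $n<6s$.

Several of our tools have a history. The idea of replacing a sign condition by a proof that $\Gamma\not\equiv0$ appears, for $s=1$, in \cite[Chapter 5]{AM}. In fact $\Gamma$ is a Poisson transform on hyperbolic space, whose injectivity is a classical topic \cite{He}. Trapping a gradient flow by an estimate on an annular region is a device used by Byeon and Jeanjean \cite{BJ}. For $C^1$ perturbations of compact critical manifolds, see \cite{OU} and the references there; in our case $Z$ is not compact and the solutions have to be located through $\Gamma$. Moving spheres were applied to integral equations in \cite{Li}, and to Harnack inequalities in \cite{LZ}.

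\medskip
Section~\ref{sec:est} contains the positivity, regularity and a priori estimates. In Section~\ref{sec:red} we relate the critical points of $f_\eps$ to those of $\Gamma$, and in Section~\ref{sec:gamma} we study $\Gamma$. The results stated above are proved in Section~\ref{sec:proof}.

\section{Fractional elliptic estimates}\label{sec:est}

\subsection{Positivity}
Nonlocality rules out dead cores, however singular $h_-$ may be.

\begin{lemma}\label{pos}
If $h$ is admissible, every solution $u\not\equiv0$ of \eqref{problem} is positive.
\end{lemma}

\begin{proof}
Testing with $u_-$ gives $0=\langle u,u_-\rangle\le-\|u_-\|^2$, so $u\ge0$. Let $A:=\{u=0\}$, $0\le\phi\in C_c^\infty(\R^n)$ and $\phi_\delta:=\phi\,(1-u/\delta)_+\in E$. Then $\phi_\delta\to\phi\mathbf 1_A$ pointwise as $\delta\to0$. The right hand side of \eqref{problem} is locally integrable and vanishes on $A$. Hence $\langle u,\phi_\delta\rangle\to0$.

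Since $(1-u/\delta)_+$ is a nonincreasing function of $u$ with values in $[0,1]$,
$$(u(x)-u(y))(\phi_\delta(x)-\phi_\delta(y))\le|u(x)-u(y)|\,|\phi(x)-\phi(y)|.$$
The last product is integrable against $|x-y|^{-n-2s}$. Fatou's lemma therefore gives
$$0=\lim_{\delta\to0}\langle u,\phi_\delta\rangle\le-c_{n,s}\int_A\phi(x)\int_{\R^n}\frac{u(y)}{|x-y|^{n+2s}}\,dy\,dx .$$
As $\phi$ is arbitrary and $u\not\equiv0$, the set $A$ is negligible.
\end{proof}

\subsection{The equation on the sphere}
Let $\pi(x):=(2x,|x|^2-1)/(1+|x|^2)\in\Sn$ and $J(x):=2/(1+|x|^2)$. Then $|\pi(x)-\pi(y)|^2=J(x)J(y)|x-y|^2$ and $d\omega=J^n\,dx$. We define $v$, $\zeta_\theta$ and $H$ on $\Sn$ by
$$u=J^a\,v\circ\pi,\qquad z_\theta=J^a\,\zeta_\theta\circ\pi,\qquad h=J^{n-\gamma}\,H\circ\pi .$$
The first correspondence preserves the $L^{p+1}$ norm, and \eqref{reg} means that $H\in L^m(\Sn)$. Under \eqref{reg}, the right hand side of \eqref{problem} belongs to $L^{(p+1)/p}(\R^n)$ whenever $u\in L^{p+1}(\R^n)$. Inverting $(-\Delta)^s$ by the Riesz potential, we see that a nonnegative $u\in L^{p+1}(\R^n)$ is a solution if and only if
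\begin{equation}\label{sphere}
v=\I(v^p+\eps Hv^q),\qquad \I g(\omega):=c'_{n,s}\int_{\Sn}\frac{g(\omega')}{|\omega-\omega'|^{2a}}\,d\omega' .
\end{equation}
The function $\iota:=\I1$ is a positive constant. The operator $\I$ maps $L^t$ into $L^{nt/(n-2st)}$ if $1<t<\frac n{2s}$, and it is compact from $L^t$ into $C(\Sn)$ if $t>\frac n{2s}$.

\begin{lemma}\label{BK}
Assume \eqref{reg}. If $u$ is a positive solution, then $v\in C(\Sn)$. If $u_k$ are positive solutions with $\eps_k\to0$, then $u_k$ converges in $E$ if and only if $v_k$ converges uniformly. In that case $u_k$ converges in $X^s$.
\end{lemma}

\begin{proof}
We use the argument of Brezis and Kato \cite{BK}. Let $\eps_k$ be bounded and let $v_k$ converge in $L^{p+1}$; this includes constant sequences. Put
$$V_k:=v_k^{p-1}+\eps_k|H|\,v_k^{\max\{q,1\}-1}.$$
By \eqref{reg} and H\"older's inequality, $(V_k)$ is precompact in $L^{n/2s}$. Also $v_k\le\I(V_kv_k)+C$, because $\I|H|$ is bounded.

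Fix $t\ge p+1$. If $A$ is large, the positive operators $T_kg:=\I(V_k\mathbf 1_{\{V_k>A\}}g)$ have norm at most $1/2$ on both $L^{p+1}$ and $L^t$. Iterating the inequality $v_k\le T_kv_k+A\I v_k+C$, we get
$$\|v_k\|_{L^t}\le2\|A\I v_k+C\|_{L^t}.$$
Since $\I$ improves integrability by a fixed amount, finitely many steps show that $(v_k)$ is bounded in any given $L^t$, $t<\infty$. Then $v_k^p+\eps_kHv_k^q$ is bounded in some $L^t$ with $t>\frac n{2s}$, and $(v_k)$ is precompact in $C(\Sn)$.

Conversely, if $v_k$ converges uniformly, then so does $u_k$. The right hand sides of \eqref{problem} then converge in $L^{(p+1)/p}(\R^n)\subset E'$, so $u_k$ converges in $E$.
\end{proof}

\subsection{A Harnack inequality}
We first show that adding a positive function to the critical equation yields a gradient bound which does not depend on the size of that function.

\begin{lemma}\label{moving}
Let $v,\Psi\in C^1(\Sn)$ be positive, with $v=\I(v^p)+\Psi$ and $\osc\log\Psi\le A$. Then
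$$\|\nabla\log v\|_{L^\infty}\le C(n,s,A)\,\big(1+\|\nabla\log\Psi\|_{L^\infty}\big).$$
\end{lemma}

\begin{proof}
Choose any orthonormal frame of $\R^{n+1}$ and write $\omega=(\sigma\sech t,\tanh t)$, with $(t,\sigma)\in\R\times\mathbb S^{n-1}$. For a positive $\Phi\in C^1(\Sn)$ set $\tilde\Phi(t,\sigma):=(\sech t)^a\,\Phi(\omega)$. Then
\begin{equation}\label{logder}
\partial_t\log\tilde\Phi=-a\tanh t+\sech t\;\partial_\nu\log\Phi,
\end{equation}
where $\nu$ is the unit vector in the direction of $\partial_t\omega$. For $\lambda\in\R$ and $y>0$, let
$$D_\lambda\Phi(y,\sigma):=\log\tilde\Phi(\lambda+y,\sigma)-\log\tilde\Phi(\lambda-y,\sigma).$$

Suppose that $\osc\log\Phi\le A$ and $|\nabla\log\Phi|\le\Lambda$, and put $y_0:=1+A/a$. We claim that
\begin{equation}\label{start}
D_\lambda\Phi\ge a\min\{y,1\}\qquad\text{if }\lambda\le\lambda_\Phi:=-y_0-\log(8+8\Lambda/a).
\end{equation}
Indeed, for $t\le\lambda+y_0$ we have $-\tanh t\ge3/4$ and $\Lambda\sech t\le a/4$. So \eqref{logder} gives $D_\lambda\Phi\ge ay$ for $y\le y_0$. Moreover $a\log\frac{\cosh(\lambda-y)}{\cosh(\lambda+y)}$ is increasing in $y$, since $\lambda<0$, and it is at least $\frac32ay_0$ at $y=y_0$. Hence $D_\lambda\Phi\ge\frac32ay_0-A\ge a$ for $y\ge y_0$. This proves \eqref{start}.

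In the new variables the equation reads
$$\tilde v(t,\sigma)=\iint\mathscr N(t-t')\,\tilde v^p(t',\sigma')\,dt'\,d\sigma'+\tilde\Psi(t,\sigma),$$
where $\mathscr N(t):=c'_{n,s}(2\cosh t-2\sigma\cdot\sigma')^{-a}$ is even in $t$ and decreasing in $|t|$. Omitting the angular variables, we obtain
\begin{align*}
\tilde v(\lambda+y)-\tilde v(\lambda-y)={}&\iint_{y'>0}\big[\mathscr N(y-y')-\mathscr N(y+y')\big]\big[\tilde v^p(\lambda+y')-\tilde v^p(\lambda-y')\big]\\
&+\tilde\Psi(\lambda+y)-\tilde\Psi(\lambda-y),
\end{align*}
and the first bracket is positive.

Let $S:=\{\lambda\le\lambda_\Psi: D_\lambda v\ge0\}$. This set is closed, and it is nonempty by \eqref{start} applied to $v$ with its own constants. If $\lambda\in S$, the last identity and \eqref{start} for $\Psi$ give
$$D_\lambda v\ge1-\frac{\tilde v(\lambda-y)}{\tilde v(\lambda+y)}\ge\Big(\min_{\Sn}\frac\Psi v\Big)\big(1-e^{-a\min\{y,1\}}\big)\ge c\min\{y,1\}$$
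for some $c>0$. By \eqref{logder}, $\partial_t\log\tilde v$ is bounded and uniformly continuous. Hence $D_\lambda v/\min\{y,1\}$ depends continuously on $\lambda$ in the uniform norm, and $S$ is relatively open in $(-\infty,\lambda_\Psi]$. It follows that $\lambda_\Psi\in S$.

Letting $y\to0$ and using \eqref{logder}, we find $\partial_\nu\log v\ge a\sinh\lambda_\Psi$ on $\{t=\lambda_\Psi\}$. By varying the frame we reach every point of $\Sn$ and every unit tangent vector. Thus $|\nabla\log v|\le ae^{|\lambda_\Psi|}$, which is the assertion.
\end{proof}

\begin{prop}\label{harnack}
Let $0<q<q_*$. There are $R_0\ge1$ and $c_0>0$, depending only on $n,s,q$, such that the following holds. If $h$ is given by \eqref{example} with $R\ge R_0$, and $\eps\in(0,1]$, then every positive solution satisfies $v\in C^1(\Sn)$ and
$$0<v\le C_h,\qquad|\nabla v|\le C_h\,v,$$
with $C_h$ independent of $\eps$ and $v$. If $q<1$, we also have $v\ge c_0\eps^{1/(1-q)}$.
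\end{prop}

\begin{proof}
Here $H\in C^1(\Sn)$, $|H|\le1$, and $H=1$ outside the cap $\Sigma:=\Sn\setminus\pi(B_R)$, whose measure tends to zero as $R\to\infty$. In this proof $c$ and $C$ depend only on $n,s,q$. By Lemma~\ref{BK}, $v$ is continuous. Set
$$g:=v^p+\eps H_+v^q,\qquad M:=\int_{\Sn}g .$$

\emph{Step 1: the size of $M$.} Integrating \eqref{sphere} we get $\int v^p\le\iota^{-1}\int v+\int v^q$. Therefore $\int v^p\le C$ and $M\le C$.

Suppose that $q<1$. We have $(-\Delta)^su\ge\eps u^q$ in $B_1$ and $u\ge0$ in $\R^n$. The Green function of $B_1$ is bounded below by a positive constant on $B_{1/2}\times B_{1/2}$. By comparison, $u\ge c\eps Y$ in $B_{1/2}$, where $Y:=\int_{B_{1/2}}u^q>0$. Hence $Y\ge c(\eps Y)^q$, and $M\ge c\eps Y\ge c\eps^{1/(1-q)}$.

Using this lower bound if $q<1$, and the upper bound if $q\ge1$, we obtain
\begin{equation}\label{epsM}
\eps M^q\le CM .
\end{equation}

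\emph{Step 2: the perturbation is comparable with a constant.} Since $q<q_*$, we can fix $t$ with $q+1<t<\frac n{n-2s}$. Let $\kappa:=1-\frac{q+1}t>0$. The kernel of $\I$ lies in $L^t$ in each variable, and $v\le\I g$. Thus $\|v\|_{L^t}\le CM$. By H\"older's inequality,
\begin{equation}\label{key}
\I(\mathbf 1_Fv^q)\le C|F|^\kappa M^q\quad\text{on }\Sn,\qquad\text{for every measurable }F\subset\Sn .
\end{equation}
The kernel is also bounded below, so $\I g\ge cM$. By \eqref{epsM} and \eqref{key}, for $R_0$ large,
$$v\ge\I g-\eps\I(\mathbf 1_\Sigma v^q)\ge\frac c2M .$$
This gives $\min v>0$ and the last assertion of the statement. The function $\psi:=\I(Hv^q)$ satisfies $\psi\ge\I(v^q)-2\I(\mathbf 1_\Sigma v^q)$. Enlarging $R_0$ and using \eqref{key} again, we conclude that
\begin{equation}\label{psi}
cM^q\le\psi\le CM^q .
\end{equation}

\emph{Step 3: the gradient.} The operator $\I$ gains any number of derivatives less than $2s$ in the H\"older scale (see \cite{Sil}). Since $\min v>0$ and $H\in C^1$, a bootstrap gives $v\in C^1(\Sn)$. Then $\psi\in C^1(\Sn)$, because $\I$ commutes with rotations. Let $\ell:=\|\nabla\log v\|_{L^\infty}$.

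For $\varrho\in(0,1)$, use a smooth cutoff to split the kernel of $\I$ as $k_1+k_2$. Both parts are functions of $|\omega-\omega'|$, the first is supported in $\{|\omega-\omega'|\le\varrho\}$, and $|\nabla k_2|\le C\varrho^{-1}|\omega-\omega'|^{-2a}$. Differentiate $\psi$ along a rotation, letting the derivative fall on $Hv^q$ in the first part and on the kernel in the second. By \eqref{key},
$$|\nabla\psi|\le CM^q\Big(\varrho^{n\kappa}\big(\|\nabla H\|_{L^\infty}+\ell\big)+\varrho^{-1}\Big).$$
In view of \eqref{psi}, Lemma~\ref{moving} with $\Psi=\eps\psi$ yields
$$\ell\le C\Big(\varrho^{n\kappa}\big(\|\nabla H\|_{L^\infty}+\ell\big)+\varrho^{-1}\Big).$$
Choosing $\varrho$ small, we get $\ell\le C(1+\|\nabla H\|_{L^\infty})$. The upper bound for $v$ follows from this and from $\int v^p\le C$.
\end{proof}

\section{The reduction to a finite-dimensional problem}\label{sec:red}

In this section $h$ is admissible. By \eqref{adm}, $G\in C^1(E)$, its gradient $G'$ is bounded on bounded sets, and $G'$ maps weakly convergent sequences to strongly convergent ones. We shall also use that $\Gamma$ is real analytic; this is proved independently in Lemma~\ref{Gamma}.

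\subsection{Preliminaries on the functional setting}
The functional $f_0$ is $C^2$ and takes a constant value $b$ on $Z$. For $z\in Z$, let $L_z:=f_0''(z)$. The spectrum of $L_z$ is known from the expansion in spherical harmonics, see \cite{DDS} and \cite[Section 2]{CFW}. There is an orthogonal, $L_z$-invariant splitting $E=\R z\oplus T_zZ\oplus N_z$ such that
\begin{equation}\label{spectrum}
L_zz=(1-p)z,\quad\ker L_z=T_zZ,\quad\langle L_zw,w\rangle\ge\frac{4s}{n+2s+2}\|w\|^2\ \text{ for }w\in N_z .
\end{equation}
By translation and dilation invariance we have, uniformly in $z\in Z$,
\begin{equation}\label{taylor}
f_0'(z+w)=L_zw+o(\|w\|),\qquad f_0(z+w)=b+\tfrac12\langle L_zw,w\rangle+o(\|w\|^2).
\end{equation}

All bubbles have the same norm $\varsigma$, and $z_\theta\rightharpoonup0$ when $\theta$ leaves every compact subset of $\Theta$. Therefore closed balls of radius less than $\varsigma$ meet $Z$ in compact sets. Fix a small $\delta_0\in(0,\varsigma/4)$. If $\dist(u,Z)\le\delta_0$, a nearest point $z\in Z$ exists, and
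\begin{equation}\label{near}
u=z+w,\qquad w\perp T_zZ,\qquad\|w\|=\dist(u,Z)\le C\|f_0'(u)\|,
\end{equation}
by \eqref{spectrum} and \eqref{taylor}.

\begin{lemma}\label{nec}
Let $\eps_k\to0$, and let $u_k$ stay within distance $\delta_0$ of a compact subset of $Z$. If $\|f'_{\eps_k}(u_k)\|=o(\eps_k)$, then $\dist(u_k,Z)=O(\eps_k)$, and a subsequence of $u_k$ converges to a critical point of $\Gamma$.
\end{lemma}

\begin{proof}
Write $u_k=z_{\theta_k}+w_k$ as in \eqref{near}. Since $f_0'(u_k)=\eps_kG'(u_k)+o(\eps_k)$, we have $\|w_k\|=O(\eps_k)$. Along a subsequence, $\theta_k\to\theta\in\Theta$. By \eqref{taylor}, $L_{z_{\theta_k}}w_k=\eps_kG'(u_k)+o(\eps_k)$. Take the scalar product with $\partial_jz_{\theta_k}\in\ker L_{z_{\theta_k}}$, divide by $\eps_k$ and pass to the limit. This gives $\partial_j\Gamma(\theta)=0$ for every $j$.
\end{proof}

\begin{lemma}\label{PS}
If $\delta_0$ is small, depending only on $n$ and $s$, then every sequence $u_k$ contained in a ball of radius $\delta_0$ and satisfying $f'_\eps(u_k)\to0$ has a convergent subsequence.
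\end{lemma}

\begin{proof}
We may assume that $w_k:=u_k-u\rightharpoonup0$, so that $\|w_k\|\le2\delta_0$. Then $\langle f_\eps'(u_k)-f_\eps'(u),w_k\rangle\to0$ and $G'(u_k)\to G'(u)$. Also $\int|u|^{p-1}w_k^2\to0$, because $|u|^{p-1}\in L^{n/2s}$. Hence
$$\|w_k\|^2\le C\int_{\R^n}\big(|u|^{p-1}+|w_k|^{p-1}\big)w_k^2+o(1)\le C(2\delta_0)^{p-1}\|w_k\|^2+o(1),$$
and $w_k\to0$.
\end{proof}

\subsection{Persistence of the extrema of $\Gamma$}

\begin{prop}\label{persist}
Let $\K\subset Z$ be a nonempty compact set on which $\Gamma$ equals a constant $\Gamma_*$. Suppose that, in some neighborhood of $\K$ in $Z$, either $\Gamma<\Gamma_*$ outside $\K$, or $\Gamma>\Gamma_*$ outside $\K$. Then for all small $\eps>0$ the functional $f_\eps$ has a critical point $u_\eps$, with $\dist(u_\eps,\K)\to0$ and $\dist(u_\eps,Z)\le C\eps$.
\end{prop}

\begin{proof}
Write $d(u):=\dist(u,\K)$ and $c_\eps:=b-\eps\Gamma_*$. A real analytic function has finitely many critical values on each compact set. So, for $\rho\in(0,\delta_0/4)$ small, the assumed strict inequality holds on $Z\cap\{0<d\le4\rho\}$, and $\Gamma$ has no critical point there. We fix such a $\rho$, small enough also for the uses of \eqref{taylor} below. The constants $c$ and $C$ may depend on $\rho$, but not on $\eps$.

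By Lemma~\ref{nec}, it suffices to find a critical point in $\B:=\{d\le2\rho\}$. The same lemma shows that, for small $\eps$,
\begin{equation}\label{shell}
\|f_\eps'(u)\|\ge c\eps\qquad\text{if }\rho\le d(u)\le2\rho .
\end{equation}
Suppose that $\eps$ is small and that $\B$ contains no critical point. Since $\B$ is covered by finitely many balls of radius $\delta_0$, Lemma~\ref{PS} gives $\|f'_\eps\|\ge\kappa_\eps>0$ on $\B$.

\emph{Step 1: a deformation.} Take a locally Lipschitz pseudo-gradient field $V$ on $\{f'_\eps\ne0\}$, with $\|V\|\le1$ and $\langle f_\eps',V\rangle\ge\frac12\|f_\eps'\|$. Multiply $-V$ by a Lipschitz cutoff equal to $1$ on $\{d\le3\rho/2\}$ and to $0$ on $\{d\ge2\rho\}$. The resulting flow $\eta_t$ is global, preserves $\B$ and does not increase $f_\eps$.

Let $T:=2\eps/\kappa_\eps$, and consider a trajectory starting in $\{d\le\rho\}$. If it stays in $\{d\le3\rho/2\}$ up to time $T$, the energy drops by at least $\eps$. Otherwise it spends a time at least $\rho/2$ in $\{\rho\le d\le3\rho/2\}$, where \eqref{shell} applies. In both cases
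\begin{equation}\label{drop}
f_\eps(\eta_T(u))\le f_\eps(u)-c\eps\qquad\text{if }d(u)\le\rho .
\end{equation}
We shall construct sets $Q\subset\{d\le\rho\}$ and $S$ such that
\begin{equation}\label{link}
\sup_Qf_\eps\le c_\eps+C\eps^2,\qquad\inf_Sf_\eps\ge c_\eps-C\eps^2,\qquad\eta_T(Q)\cap S\ne\emptyset .
\end{equation}
For small $\eps$ this contradicts \eqref{drop}, and so it completes the proof.

Fix $z_*\in\K$ and put $\tau:=\rho/(2\varsigma)$. Since $f_0(\lambda z)=\varsigma^2\big(\frac{\lambda^2}2-\frac{\lambda^{p+1}}{p+1}\big)$, we have
\begin{equation}\label{ray}
f_\eps(\lambda z)\le b-\eps G(z)-c(\lambda-1)^2+C\eps|\lambda-1|\qquad\text{for }z\in Z,\ |\lambda-1|\le\tau .
\end{equation}

\emph{Step 2: the case of a maximum.} Let
$$Q:=\{\lambda z_*:|\lambda-1|\le\tau\},\qquad S:=\{u\in\B:\langle f_0'(u),u\rangle=0\}.$$
The first bound in \eqref{link} follows from \eqref{ray}. Decompose $u\in S$ as in \eqref{near}. Then $d(z)\le4\rho$, so $G(z)\le\Gamma_*$. By \eqref{taylor},
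$$0=\langle f_0'(u),u\rangle=(1-p)\langle w,z\rangle+o(\|w\|).$$
Thus the component of $w$ along $z$ is $o(\|w\|)$. By \eqref{spectrum} and \eqref{taylor},
$$f_\eps(u)\ge c_\eps+c\|w\|^2-C\eps\|w\|,$$
which gives the second bound.

By \eqref{ray}, the endpoints $(1\pm\tau)z_*$ of $Q$ have energy less than $\inf_Sf_\eps$. Their trajectories therefore never meet $S$, and $\langle f_0'(u),u\rangle$ keeps its sign along each of them. These two signs are opposite, so the curve $\eta_T(Q)\subset\B$ meets $S$.

\emph{Step 3: the case of a minimum.} Let
$$\Omega:=\{(\lambda,\theta):|\lambda-1|<\tau,\ d(z_\theta)<\rho/2\},\qquad Q:=\{\lambda z_\theta:(\lambda,\theta)\in\overline\Omega\}.$$
On $\overline\Omega$ we have $G(z_\theta)\ge\Gamma_*$. On $\partial\Omega$, either $|\lambda-1|=\tau$ or $G(z_\theta)\ge\Gamma_*+c$. So \eqref{ray} gives the first bound in \eqref{link}, and also
\begin{equation}\label{bdry}
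f_\eps(\lambda z_\theta)\le c_\eps-c\eps\qquad\text{on }\partial\Omega .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the $(n+2)$-dimensional space $\R z_*\oplus T_{z_*}Z$, and write $z_*=z_{\theta_*}$. The map $(\lambda,\theta)\mapsto\Pi(\lambda z_\theta-z_*)$ is a local diffeomorphism at $(1,\theta_*)$, and $(\lambda,\theta)\mapsto\lambda z_\theta$ is injective on the compact set $\overline\Omega$. Hence, for a small $\delta>0$ independent of $\eps$, the set
$$S:=\{z_*+w: w\in N_{z_*},\ \|w\|\le\delta\}$$
meets $Q$ only at $z_*$. By \eqref{spectrum} and \eqref{taylor}, on $S$ we have
\begin{equation}\label{onS}
f_\eps(z_*+w)\ge c_\eps+c\|w\|^2-C\eps\|w\| ,
\end{equation}
and the second bound in \eqref{link} follows.

Consider the homotopy $F_t(\lambda,\theta):=\Pi(\eta_t(\lambda z_\theta)-z_*)$ on the relatively open set
$$\mathscr O:=\big\{(t,\lambda,\theta)\in[0,T]\times\Omega:\ \|(\mathrm{Id}-\Pi)(\eta_t(\lambda z_\theta)-z_*)\|<\delta\big\}.$$
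A zero in $\overline{\mathscr O}$ corresponds to a point $\eta_t(\lambda z_\theta)=z_*+w\in S$. At such a zero, $(\lambda,\theta)\notin\partial\Omega$ by \eqref{bdry}. Moreover $\|w\|<\delta$, since for $\|w\|=\delta$ the right hand side of \eqref{onS} exceeds $\sup_Qf_\eps$. So all the zeros belong to $\mathscr O$, and the Brouwer degree of $F_t$ on the $t$-section of $\mathscr O$ does not depend on $t$. At $t=0$ the only zero is $(1,\theta_*)$, and the degree is $\pm1$. Hence $F_T$ has a zero, that is, $\eta_T(Q)\cap S\ne\emptyset$.
\end{proof}

\subsection{An analytic Lyapunov--Schmidt reduction}

\begin{lemma}\label{LS}
Assume \eqref{reg} and fix $\theta_*\in\Theta$. Near $(0,\theta_*)$ there are real analytic maps $v(\eps,\theta)\in C(\Sn)$ and $\beta(\eps,\theta)\in\R^{n+1}$, with
$$v(0,\theta)=\zeta_\theta,\qquad\beta(0,\theta)=\nabla\Gamma(\theta),$$
such that, for small $\eps>0$, the solutions of \eqref{sphere} close to $\zeta_{\theta_*}$ in $C(\Sn)$ are exactly the functions $v(\eps,\theta)$ with $\beta(\eps,\theta)=0$.
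\end{lemma}

\begin{proof}
The map $F(\eps,v):=v-\I(v^p+\eps Hv^q)$ is real analytic for $v$ in the open cone of strictly positive functions of $C(\Sn)$. The operator
$$\mathscr L_\theta:=\partial_vF(0,\zeta_\theta)=\mathrm{Id}-p\,\I(\zeta_\theta^{p-1}\,\cdot\,)$$
is Fredholm of index zero, and it is symmetric for the product $(\phi,\psi)_\theta:=\int\zeta_\theta^{p-1}\phi\psi$. By \eqref{spectrum}, its kernel $T_\theta$ is spanned by the functions $\partial_j\zeta_\theta$. Let $W\subset C(\Sn)$ be the $(\cdot,\cdot)_{\theta_*}$-orthogonal complement of $T_{\theta_*}$. Then $\mathscr L_{\theta_*}$ is an isomorphism of $W$, and $(\theta,w)\mapsto\zeta_\theta+w$, with $w\in W$, is an analytic chart near $\zeta_{\theta_*}$.

By the analytic Implicit Function Theorem, the condition $F(\eps,\zeta_\theta+w)\in T_{\theta_*}$ has a unique small solution $w(\eps,\theta)\in W$, and $w(0,\theta)=0$. Set
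$$v(\eps,\theta):=\zeta_\theta+w(\eps,\theta),\qquad\beta_j(\eps,\theta):=-\frac p\eps\big(F(\eps,v(\eps,\theta)),\partial_j\zeta_\theta\big)_\theta .$$
Since $F(0,\zeta_\theta)=0$, the map $\beta$ extends analytically to $\eps=0$. For $\theta$ near $\theta_*$, the pairing between $T_{\theta_*}$ and $T_\theta$ is nondegenerate. So, for $\eps\ne0$, $\beta=0$ is equivalent to $F=0$. Finally, using the symmetry of $\mathscr L_\theta$ and $\mathscr L_\theta\partial_j\zeta_\theta=0$,
$$\beta_j(0,\theta)=p\big(\I(H\zeta_\theta^q),\partial_j\zeta_\theta\big)_\theta=\int_{\Sn}H\zeta_\theta^q\,\partial_j\zeta_\theta=\partial_j\Gamma(\theta).\qedhere$$
\end{proof}

\begin{cor}\label{branch}
Assume \eqref{reg} and let $z=z_{\theta_*}$.
\begin{itemize}
\item[(i)] If $z$ is a bifurcation point, then for all small $\eps>0$ there are positive solutions $u_\eps$ that converge to $z$ in $X^s$ and satisfy \eqref{puiseux}.
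\item[(ii)] If $\theta_*$ is a nondegenerate critical point of $\Gamma$, then for all small $\eps>0$ equation \eqref{sphere} has exactly one solution in a fixed neighborhood of $\zeta_{\theta_*}$ in $C(\Sn)$, and this solution converges to $\zeta_{\theta_*}$.
\end{itemize}
\end{cor}

\begin{proof}
In case (i), Lemmata~\ref{pos}, \ref{BK} and \ref{LS} show that $(0,\theta_*)$ is in the closure of the semianalytic set $\{\beta=0,\ \eps>0\}$. By the Curve Selection Lemma (see \cite{BiM}), there is an analytic curve $(\eps(t),\theta(t))$ that equals $(0,\theta_*)$ at $t=0$ and lies in this set for small $t>0$. After an analytic change of parameter, $\eps(t)=t^N$. Then $v(t^N,\theta(t))/\zeta_{\theta_*}$ is analytic in $t$, which is \eqref{puiseux}. The convergence in $X^s$ follows from Lemma~\ref{BK}.

Statement (ii) is the Implicit Function Theorem applied to $\beta$.
\end{proof}

\section{Study of the behavior of $\Gamma$}\label{sec:gamma}

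For an admissible weight we have $\int|h|(1+|x|^2)^{-\gamma}<\infty$ and, with $c>0$,
\begin{equation}\label{poisson}
\Gamma(\mu,\xi)=c\int_{\R^n}h(x)\Big(\frac\mu{\mu^2+|x-\xi|^2}\Big)^\gamma dx .
\end{equation}

\begin{lemma}\label{Gamma}
Let $h$ be admissible.
\begin{itemize}
\item[(i)] $\Gamma$ is real analytic, and $\Gamma(\theta)\to0$ as $\theta$ leaves every compact subset of $\Theta$.
\item[(ii)] If $h\not\equiv0$, then $\Gamma\not\equiv0$.
\item[(iii)] If $q\ge q_*$ and $h_+\not\equiv0$, then $\sup\Gamma>0$.
\item[(iv)] If $q<q_*$, then $\Ri|h|<\infty$ almost everywhere, and $\sup\Gamma>0$ if and only if $(\Ri h)_+\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The kernel in \eqref{poisson} extends holomorphically to a complex neighborhood of any point of $\Theta$, where it is bounded by $C(1+|x|^2)^{-\gamma}$. This gives analyticity. The decay follows from \eqref{adm}, since $z_\theta\rightharpoonup0$.

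(ii) Let $W(t,\xi):=\int h(x)e^{-t|x-\xi|^2}dx$. The function $\lambda^{-\gamma}$ is a constant multiple of $\int_0^\infty t^{\gamma-1}e^{-t\lambda}dt$. So Fubini's theorem gives the absolutely convergent representation
\begin{equation}\label{laplace}
\mu^{-\gamma}\,\Gamma(\mu,\xi)=c\int_0^\infty t^{\gamma-1}e^{-t\mu^2}W(t,\xi)\,dt .
\end{equation}
At every Lebesgue point $\xi$ of $h$, $t^{n/2}W(t,\xi)$ converges as $t\to\infty$ to a fixed positive multiple of $h(\xi)$. If $\Gamma\equiv0$, then $W\equiv0$ by the uniqueness of the Laplace transform. Hence $h=0$ almost everywhere.

(iii) Take a Lebesgue point with $h(\xi)>0$. Then $W(t,\xi)\ge ct^{-n/2}$ for $t\ge t_0$, and \eqref{laplace} gives
$$\mu^{-\gamma}\,\Gamma(\mu,\xi)\ge-C+c\int_{t_0}^\infty t^{\gamma-1-n/2}e^{-t\mu^2}dt .$$
Since $2\gamma\ge n$, the right hand side tends to $+\infty$ as $\mu\to0$.

(iv) Now $2\gamma<n$, so $\int_{\Sn}|\omega-\omega'|^{-2\gamma}d\omega'$ is a finite constant. After stereographic projection, translation and dilation, this becomes the identity (compare \cite{Lieb})
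$$\int_{\R^n}\frac1{|x-y|^{2\gamma}}\Big(\frac\mu{\mu^2+|y-\xi|^2}\Big)^{n-\gamma}dy=c\Big(\frac\mu{\mu^2+|x-\xi|^2}\Big)^\gamma .$$
Integrating it against $|h|$ shows that $\Ri|h|<\infty$ almost everywhere. Integrating it against $h$ shows that $\Ri h\le0$ implies $\Gamma\le0$. Conversely, by dominated convergence, $\mu^{-\gamma}\Gamma(\mu,\xi)\to c\,\Ri h(\xi)$ as $\mu\to0$ whenever $\Ri|h|(\xi)<\infty$.
\end{proof}

To count critical points we view $\Theta$ as the hyperbolic half-space. The kernel in \eqref{poisson} is the image of $\mu^\gamma$ under a hyperbolic isometry. Hence
$$\Delta_{\mathbb H}\Gamma+\gamma(n-\gamma)\Gamma=0.$$
We use the global coordinates
$$Y:=\Big(\frac\xi\mu,\frac{\mu^2+|\xi|^2-1}{2\mu}\Big)=\nu\sinh d\in\R^{n+1},\qquad d\ge0,\quad\nu\in\Sn,$$
so that $(d,\nu)$ are geodesic polar coordinates about $(1,0)$. A direct computation gives
\begin{gather}
\Gamma=c\int_{\Sn}H\,P^\gamma\,d\omega,\qquad P:=(\cosh d-\nu\cdot\omega\,\sinh d)^{-1},\label{ball}\\
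\partial_d^2\Gamma+n\coth d\;\partial_d\Gamma+\frac{\Delta_{\Sn}\Gamma}{\sinh^2d}+\gamma(n-\gamma)\Gamma=0 .\label{polar}
\end{gather}

\begin{lemma}\label{unique}
Let $q<q_*$, and let $h$ be given by \eqref{example} with $R\ge R_1(n,s,q)$. Then $\Gamma$ has exactly one critical point, and it is nondegenerate.
\end{lemma}

\begin{proof}
Let $\varphi(d)>0$ be the function \eqref{ball} corresponding to $H\equiv1$. By \eqref{polar},
$$(\sinh^nd\;\varphi')'=-\gamma(n-\gamma)\sinh^nd\;\varphi .$$
Hence $\varphi'<0$ for $d>0$, and $\varphi''(0)<0$. Fix $d_0>0$ such that the Hessian of $\varphi$ with respect to $Y$ is negative definite on $\{d\le d_0\}$.

We have $2/P=e^d(1-\nu\cdot\omega)+e^{-d}(1+\nu\cdot\omega)$. Therefore
\begin{equation}\label{domin}
|\partial_dP^\gamma|\le\gamma P^\gamma\le4^\gamma\gamma\,e^{-\gamma d}\,|\omega-\nu|^{-2\gamma},
\end{equation}
and $e^{\gamma d}\partial_dP^\gamma\to-4^\gamma\gamma|\omega-\nu|^{-2\gamma}$ as $d\to\infty$, for $\omega\ne\nu$. This last function is integrable, because $2\gamma<n$. By dominated convergence, $e^{\gamma d}\varphi'(d)$ has a negative limit. So $\varphi'(d)\le-ce^{-\gamma d}$ for $d\ge d_0$.

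Now $|H-1|\le2\cdot\mathbf 1_\Sigma$, where $\Sigma=\Sn\setminus\pi(B_R)$. By \eqref{domin},
$$|\partial_d\Gamma-\varphi'|\le Ce^{-\gamma d}\sup_\nu\int_\Sigma|\omega-\nu|^{-2\gamma}d\omega ,$$
and the supremum tends to zero as $R\to\infty$. Also $\Gamma\to\varphi$ in $C^2(\{d\le d_0\})$, uniformly in $\chi$. For $R$ large, $\partial_d\Gamma<0$ on $\{d\ge d_0\}$, and $\Gamma$ has negative definite Hessian on the ball $\{d\le d_0\}$. The claim follows.
\end{proof}

\begin{lemma}\label{odd}
If $0<q<p$ and $H(\omega)=\omega_{n+1}$, then $\Gamma$ has exactly two critical points, and both are nondegenerate.
\end{lemma}

\begin{proof}
By symmetry, \eqref{ball} gives $\Gamma=\varphi(d)\,\nu_{n+1}$, with $\varphi>0$ for $d>0$ and $\varphi'(0)>0$. So the critical points are given by $\nu=(0,\dots,0,\pm1)$ and $\varphi'(d)=0$. They are nondegenerate if $\varphi''(d)\ne0$. By \eqref{polar},
$$(\sinh^nd\;\varphi')'=\Big(\frac n{\sinh^2d}-\gamma(n-\gamma)\Big)\sinh^nd\;\varphi .$$
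Thus $\sinh^nd\;\varphi'$ starts from zero, increases up to some point, and has negative derivative afterwards. It therefore has at most one positive zero, which is simple. It does have one, since $\varphi\to0$ at infinity by Lemma~\ref{Gamma}(i).
\end{proof}

\section{Proof of Theorems \ref{TH1}, \ref{TH2} and \ref{TH3}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
By Lemma~\ref{Gamma}(i) and (ii), $\Gamma$ has a positive global maximum or a negative global minimum, and the set $\K$ where it is attained is compact. Proposition~\ref{persist} provides solutions $u_\eps$ with the stated behavior. They are positive by Lemma~\ref{pos}.

Along a sequence $\eps_k\to0$ these solutions converge to some $z\in\K$. If \eqref{reg} holds, we replace them by the family given by Corollary~\ref{branch}(i). The bound $\dist(u_\eps,Z)\le C\eps$ still holds, by Lemma~\ref{nec}.
\end{proof}

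\begin{proof}[Proof of Theorem~\ref{TH2}]
Apply Lemma~\ref{Gamma}(iii) or (iv) to $h$ and to $-h$. It follows that $\Gamma$ has both a positive global maximum and a negative global minimum. They are attained on disjoint compact sets, and the previous proof applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
Take $R\ge\max\{R_0,R_1\}$, to be enlarged once more below. Fix $\tau>0$ with $\iota\tau^{p-1}=1/2$. We call a positive solution \emph{small} if $\max v\le\tau$, and \emph{large} otherwise.

\emph{Large solutions.} Let $v_k$ be large solutions with $\eps_k\to0$. By Proposition~\ref{harnack}, a subsequence converges uniformly to a strictly positive solution of $v=\I(v^p)$. By the classification theorem of \cite{CLO,Li}, every positive locally bounded solution of the corresponding integral equation in $\R^n$ is a bubble. So the limit is some $\zeta_\theta$. By Lemmata~\ref{BK} and \ref{nec}, $\theta$ is a critical point of $\Gamma$. It is therefore the point $\theta_*$ of Lemma~\ref{unique}.

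Hence, for small $\eps$, all large solutions lie in the neighborhood of Corollary~\ref{branch}(ii). The equation for $\zeta_{\theta_*}$ gives $\iota(\max\zeta_{\theta_*})^{p-1}\ge1$, so the solution provided by that corollary is large. Thus there is exactly one large solution, and it converges to $z_{\theta_*}$ in $X^s$.

\emph{Small solutions.} By \eqref{sphere}, a small solution satisfies
$$\max v\le2\iota\eps(\max v)^q.$$
If $q\ge1$, this is impossible for small $\eps$.

Let $q<1$, and write $v=\eps^{1/(1-q)}e^\phi$ and $\phi_0:=\frac{\log\iota}{1-q}$. The last inequality and Proposition~\ref{harnack} show that $\phi$ lies in the closed ball $\mathscr U\subset C(\Sn)$ with center $\phi_0$ and some radius $L=L(n,s,q)>0$. Equation \eqref{sphere} becomes
$$\phi=\mathscr T(\phi):=\log\I\big(He^{q\phi}+\eps^{\frac{p-1}{1-q}}e^{p\phi}\big).$$
For $H\equiv1$ and $\eps=0$, the map $\mathscr T$ fixes $\phi_0$, and its differential $\psi\mapsto q\,\I(e^{q\phi}\psi)/\I(e^{q\phi})$ has norm $q$ everywhere. Furthermore, $\I|H-1|\le2\I\mathbf 1_\Sigma$ tends to zero uniformly as $R\to\infty$.

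Consequently, for $R$ large and $\eps$ small, both in terms of $n,s,q$, the map $\mathscr T$ is well defined on $\mathscr U$, has Lipschitz constant at most $\frac{1+q}2$ there, and moves $\phi_0$ by at most $\frac{1-q}2L$. So it is a contraction of $\mathscr U$ into itself, and there is exactly one small solution. It tends to zero in $X^s$, by Lemma~\ref{BK}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
Here $H$ is a positive multiple of $\omega_{n+1}$, so \eqref{reg} holds. By Lemma~\ref{nec}, every bifurcation point is a critical point of $\Gamma$. The conclusion follows from Lemma~\ref{odd}, Corollary~\ref{branch}(ii) and Lemma~\ref{BK}.
\end{proof}

\begin{remark}\label{noncompact}
Compactness in \eqref{adm} cannot be weakened to continuity. Let $q\ge1$ and $h(x)=(1+|x|^2)^{(\gamma-n)/2}$. This weight is smooth and positive, and it belongs to $L^m(\R^n)$ for every $m>r$. The embedding in \eqref{adm} is continuous, by the inequalities of H\"older, Hardy and Sobolev. However,
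$$\Gamma(\lambda\mu,\lambda\xi)=\frac1{q+1}\int_{\R^n}(\lambda^{-2}+|x|^2)^{\frac{\gamma-n}2}\,z_{\mu,\xi}^{q+1}\,dx$$
has positive derivative in $\lambda$, so $\Gamma$ has no critical point. The proof of Lemma~\ref{nec} uses only the continuity of the embedding. Hence there is no bifurcation point.
\end{remark}

\end{document}
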